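# Simulating a distribution with Õ(n^{6/5}/ε²) subcube conditional samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adar showed that a distribution on $\{0,1\}^n$ can be simulated to KL divergence $\varepsilon^2$ with $O(n^2/\varepsilon^2)$ conditional samples per request, in the prefix, interval and subcube models. He proved a matching lower bound for mass estimation in the prefix model. In the subcube model we reduce the cost to $\tilde O(n^{6/5}/\varepsilon^2)$, with the same KL guarantee and a simulation error of $2^{-n^{1/5}}$. The same sample bound holds, with no relaxation, for mass estimation and total variation distance estimation. We also prove lower bounds of $\Omega(n/\varepsilon^2)$ in the subcube model and $\Omega(n^2/\varepsilon^2)$ in the interval model.

## 1. Introduction

Let $\mu$ be an unknown distribution on $\{0,1\}^n$, with $n\ge2$. A *subcube sample* is a string $Y\sim\mu(\cdot\mid Y_S=x_S)$, where the algorithm chooses $S\subseteq[n]$ and $x_S$. A *prefix sample* requires $S=\{1,\dots,i\}$. An *interval sample* is conditioned on a lexicographic interval. Prefix samples are a special case of both other kinds.

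Logarithms are natural, and $z_+=\max(z,0)$. The letters $C,c$ denote large and small absolute constants. The notation $\tilde O$ hides powers of $\log(n/\varepsilon)$. Our algorithms condition only on events of positive probability.

### Previous results

- **Simulation and mass estimation.** Adar [A] achieves $O(n^2/\varepsilon^2)$ samples per request in all three models, improving the cubic bound of Kumar, Meel and Pote [KMP]. He shows that mass estimation needs $\Omega(n^2/\varepsilon^2)$ prefix samples.
- **Lower bounds in the other models.** For mass estimation, Adar, Fischer and Levi [AFL] give $\tilde\Omega(n^{3/4}+\sqrt n/\varepsilon)$ subcube samples and $\tilde\Omega(n)$ interval samples.
- **Distance estimation.** Price, Tian, Xun and Zhu [PTXZ] improved Adar's $O(n^2/\varepsilon^4)$ to $\tilde O(n^2/\varepsilon^2)$ prefix samples. A subcube lower bound of $\Omega(n/\log n)$ is known (see [KMP]).

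To my knowledge, no subquadratic subcube bound was known for any of these tasks for general $\mu$.

### New results

A simulator answers query requests and sample requests. The *ideal oracle* for a distribution $\tilde\mu$ and a number $Z$ answers a query $x$ with $Z\tilde\mu(x)$. It answers a sample request with $(x,Z\tilde\mu(x))$ for a fresh $x\sim\tilde\mu$.

Call a simulator a **$(\delta,\eta,q)$-simulation** if for every $\mu$ there is a random pair $(\tilde\mu,Z)$ such that:

- $\mathbb E\,\mathrm{KL}(\tilde\mu\|\mu)\le\delta$, and always $|Z-1|\le\eta$;
- for every adaptive user making at most $q$ requests, the transcript is within total variation distance $\eta$ of the transcript with the ideal oracle.

Adar's definition is the case $\eta=0$.

**Theorem 1.** For $\varepsilon,\eta\in(0,1/2)$ and $q\ge1$, there is an $(\varepsilon^2,\eta,q)$-simulation in which every request uses
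$$O\!\left(\frac{n^{6/5}\log^6(n/\varepsilon)+n\log n\,\log(q/\eta)}{\varepsilon^2}\right)$$
subcube samples in expectation. This is $\tilde O(n^{6/5}/\varepsilon^2)$ even for $q=1/\eta=2^{n^{1/5}}$.

**Theorem 2.** Each of the following tasks takes $\tilde O(n^{6/5}/\varepsilon^2)$ subcube samples in the worst case.

(a) For any fixed $\gamma>0$: given $X\sim\mu$, output a number in $(1\pm\varepsilon)\mu(X)$ with probability at least $1-\gamma$ over $X$ and the run.

(b) Given oracles for $\mu$ and $\nu$, estimate $d_{\rm TV}(\mu,\nu)$ within $\pm\varepsilon$ with probability at least $2/3$.

By Markov's inequality, (a) is an $(\varepsilon,3\gamma)$-estimation algorithm in the sense of [A].

**Theorem 3.** For sufficiently large $n$ and sufficiently small $\varepsilon$, task (a) with $\gamma=1/10$ requires $\Omega(n/\varepsilon^2)$ samples in the subcube model and $\Omega(n^2/\varepsilon^2)$ in the interval model. The same bounds hold for the expected query cost of a $(c\varepsilon^2,c\varepsilon,1)$-simulation.

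So Adar's bound is optimal for intervals, while subcubes are polynomially stronger. Unlike his theorem, Theorem 1 allows the error $\eta$ and bounds the expected cost. By Theorem 3, these relaxations do not help in the prefix or interval model when $\eta\le c\varepsilon$. I do not obtain $\eta=0$, and the subcube gap between $n$ and $n^{6/5}$ remains open.

### Method and credits

We apply the chain rule for $-\ln\mu(x)$ in a random order and average over the next coordinate, as in order-agnostic likelihoods [UML]. One sample then measures many coordinates. We re-randomize the order only inside blocks of length $b$, and group time into windows of length $\ell$.

The key step, Proposition 6, shows that the measurements are nearly monotone in time for a typical fixed $x$. Up to logarithms, sampling noise costs $n^2/b$, the randomness of the order costs $nb/\ell$, and integrating a monotone sequence costs $\ell^2$. These balance at $b=n^{4/5}$ and $\ell=n^{3/5}$.

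The proof draws on several known ideas:

- pinning arguments [M, RT], used for parallel sampling in [AGR];
- mixtures of proper losses [S] and the "central condition" [E+];
- adaptive integration of monotone functions [N];
- Poisson product estimators [B+];
- multilevel Monte Carlo [G], applied to distance estimation in [PTXZ];
- Adar's tree and the shape of his hard instances [A].

## 2. Polynomial pieces of the logarithmic loss

For $k\ge2$ let $\kappa_k=1/(k-1)$. For $z\in\{0,1\}^k$ with $|z|$ ones, define
$$\hat f_k(z,1)=\mathbf 1[|z|=0],\qquad \hat f_k(z,0)=\kappa_k\mathbf 1[|z|\ge2].$$
Let $f_k(p,y)=\mathbb E\hat f_k(z,y)\in[0,1]$, where $z$ has independent $\mathrm{Ber}(p)$ entries. We regard this as the loss for predicting that $y=1$ has probability $p$. Direct calculation gives
$$f_k(y,y)=0,\qquad \partial_pf_k(p,y)=k(p-y)(1-p)^{k-2},\tag{1}$$
$$H_k(p):=pf_k(p,1)+(1-p)f_k(p,0)=\kappa_k(1-p)\bigl(1-(1-p)^{k-1}\bigr)\le(1-p)\min(p,\kappa_k).\tag{2}$$

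Put $\sigma_K(p)=\sum_{k=2}^K\frac1k[f_k(p,1)+f_k(1-p,0)]$. By (1), $\sum_{k\ge2}f_k(1-p,0)/k=1-p$, so $\sigma_\infty(p)=-\ln p$. Also $\sum_{k>K}f_k(1-p,0)/k\le1/K$, so
$$\sigma_K(p)+\frac1K\ge\sum_{k=1}^K\frac{(1-p)^k}{k}=\int_p^1\frac{1-(1-u)^K}{u}\,du\ge\int_p^1\frac{du}{u+1/K}.$$
Hence
$$p\le e^{-\sigma_K(p)}\le e^{1/K}(p+1/K),\qquad \sigma_K(1)=0.\tag{3}$$

We also use the inequality
$$z^2\le(2+z_+)(e^{-z}-1+z).\tag{4}$$
For $z\le0$ it follows from Taylor's formula. For $z\ge0$ it says $(2+z)e^{-z}-2+z\ge0$, and this function vanishes at $0$ and is increasing.

**Lemma 4.** Let $y\sim\mathrm{Ber}(p)$, $p'\in[0,1]$ and $d(y)=f_k(p',y)-f_k(p,y)$. Then $\mathbb Ee^{-d}\le1$ and $\mathbb Ed^2\le3\,\mathbb Ed$.

*Proof.* By continuity assume $p,p'\in(0,1)$. The derivative of $\mathbb Ee^{-d}$ in $p'$ has the sign of
$$p(1-p')e^{d(0)-d(1)}-(1-p)p'.$$
Here $d(0)-d(1)=\int_p^{p'}k(1-u)^{k-2}du$. The integrand is at most $1/(u(1-u))$, since $ku(1-u)^{k-1}\le1$. So the derivative is nonpositive for $p'\ge p$ and nonnegative for $p'\le p$. The maximum is therefore $1$, attained at $p'=p$. The second claim follows from (4) and $d\le1$. ∎

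## 3. Probes and their near-monotonicity

Let $h\ge2$ be the least integer with $h^5\ge n\ln(2n)$, and set
$$N=h^5,\qquad b=h^4,\qquad \ell=h^3,\qquad J=h^2.$$
Cut the positions $1,\dots,N$ into consecutive *blocks* of length $b$. Cut the times $0,\dots,N-1$ into *windows* $\mathcal W_j=\{(j-1)\ell,\dots,j\ell-1\}$, for $j\in[J]$. Let $r_t=b-(t\bmod b)$.

Fix $x$ with $\mu(x)>0$ and a sequence $I\in[n]^N$. For a power of two $M\ge1$, a **probe** of scale $M$ in window $j$ does the following.

1. Choose $t\in\mathcal W_j$ uniformly. Shuffle $I$ uniformly within each block to obtain $I'$.
2. Let $S=\{I'_1,\dots,I'_t\}$. Let $R$ be the list $(I'_{t+1},\dots,I'_{t+r_t})$, the rest of the current block.
3. Draw $Y^1,\dots,Y^{2M}$ from $\mu(\cdot\mid x_S)$ and return
$$U_{M,j}=\frac1{r_t}\sum_{i\in R}\ \sum_{k=M+1}^{2M}\frac1k\sum_{a\in\{0,1\}}\hat f_k\bigl((\mathbf 1[Y_i^s=a])_{s\le k},\ \mathbf 1[x_i=a]\bigr).$$

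For a power of two $K$, use the scales $M=1,2,4,\dots,K/2$. Given $I'_{\le t}$, the entry $I'_{t+1}$ is uniform among the remaining entries of its block. So, for fixed $x$ and $I$,
$$\bar\mu(x):=\exp\Bigl(-\ell\sum_{M,j}\mathbb EU_{M,j}\Bigr)=\exp\Bigl(-\mathbb E_{I'}\sum_{t<N}\sigma_K\bigl(\mu(x_{I'_{t+1}}\mid x_{I'_{\le t}})\bigr)\Bigr).$$
This quantity depends on $I$. Set $\bar\mu=0$ off the support of $\mu$.

**Lemma 5.** If every coordinate occurs in $I$, then $\mu\le\bar\mu\le1$ and $\sum_x\bar\mu(x)\le e^{3n/K}$.

*Proof.* The pointwise bounds follow from (3), the chain rule and $\sigma_K\ge0$. For fixed $I'$, consider the product over $t$ of the factors $e^{-\sigma_K(\cdot)}$. A repeated coordinate contributes $1$. At a first occurrence, the factors for its possible values sum to at most $e^{1/K}(1+2/K)\le e^{3/K}$. So the product sums over the support to at most $e^{3n/K}$. Apply Jensen's inequality over $I'$. ∎

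**Proposition 6.** Let $X\sim\mu$, and let $I\in[n]^N$ be uniform and independent of $X$. Let $U_1,\dots,U_J$ be probes of scale $M$ in the respective windows, independent given $(X,I)$. Put $U_j=1/M$ for $j\le0$ and $U_j=0$ for $j>J$. Then
$$\sum_{j\in\mathbb Z}\mathbb E(U_{j+2}-U_j)_+^2+\sum_{j=1}^J\mathbb E(U_j-1/M)_+^2\le\mathcal E_M:=\frac{C\ln^2(NM)}{MJ}.$$

*Proof.* A probe is a combination of components $(k,a)$ with weights $1/k$. The weights sum to at most $2$, and $\sum_{k,a}\kappa_k/k=1/M$. The boundary terms of the first sum are zero or appear in the second. By convexity it therefore suffices to treat one component, still written $U_j$, and prove
$$\sum_{j=1}^{J-2}\mathbb E(U_{j+2}-U_j)_+^2+\sum_{j=1}^J\mathbb E(U_j-\kappa)_+^2\le C\kappa L^2/J,\tag{5}$$
where $\kappa=\kappa_k\le1/M$ and $L=3\ln(Nk)$. By complementing bits we may take $a=1$. We drop the subscript $k$.

Extend $I$ to an infinite i.i.d. sequence. Let $\mathcal F_t$ be generated by $(I_s,X_{I_s})_{s\le t}$, and let $p_t=\mathbb E[X\mid\mathcal F_t]$. For $p\in[0,1]^n$ define
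$$Q(p)=\frac1n\sum_if(p_i,X_i),\qquad F_t(p)=f(p_{I_{t+1}},X_{I_{t+1}}).$$
Write $Q_t=Q(p_t)$ and $\bar Q_t=\mathbb EQ_t$. By (2) and Lemma 4,
$$\kappa\ge\bar Q_0\ge\bar Q_1\ge\dots\ge0.$$
If $p$ is determined by $(X,I_{\le t})$, then $\mathbb E[F_t(p)\mid X,I_{\le t}]=Q(p)$.

Suppose each $p'_t$ is $\mathcal F_t$-measurable, and put $d_t=F_t(p'_t)-F_t(p_t)$. Applying Lemma 4 given $\mathcal F_t$ and $I_{t+1}$ shows that, over any finite set of times,
$$\mathbb E\exp\Bigl(-\sum_td_t\Bigr)\le1,\qquad \mathbb Ed_t^2\le3\,\mathbb Ed_t.\tag{6}$$

**Step 1: the loss rarely increases.** We find numbers $\beta_t$ such that
$$\mathbb E(Q_t-Q(p'))_+^2\le\beta_t\ \text{ for all $\mathcal F_t$-measurable }p',\qquad \sum_{t<N}\beta_t\le C\kappa L^2.\tag{7}$$

Let $\Theta=Q_t-Q(p')\le1$ and fix an integer $m\ge1$. Let $G,G_1,G_2$ be the sums over $t\le s<t+m$ of $F_s(p_s)$, $F_s(p_t)$ and $F_s(p')$, respectively. By (6),
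$$\mathbb Ee^{G-\min(G_1,G_2+L)}\le1+e^{-L}.$$
Apply Jensen's inequality to the exponential, and then to the minimum conditionally on $(X,I_{\le t})$:
$$m\bar Q_{t+m}\le\mathbb EG\le\mathbb E\min(G_1,G_2+L)+e^{-L}\le m\,\mathbb E\min\bigl(Q_t,Q(p')+L/m\bigr)+e^{-L}.$$
Thus $\mathbb E(\Theta-L/m)_+\le\bar Q_t-\bar Q_{t+m}+e^{-L}$. Taking $m=\lceil L/z\rceil$ gives
$$\mathbb E\Theta_+^2=2\int_0^1\mathbb E(\Theta-z)_+\,dz\le4e^{-L}+2\int_{e^{-L}}^1\bigl(\bar Q_t-\bar Q_{t+\lceil L/z\rceil}\bigr)dz=:\beta_t.$$
Since $\sum_t(\bar Q_t-\bar Q_{t+m})\le m\kappa$, we get $\sum_{t<N}\beta_t\le4Ne^{-L}+2\kappa(L^2+1)$. This proves (7).

**Step 2: window averages concentrate.** Let $W_j=\ell^{-1}\sum_{t\in\mathcal W_j}Q_t$. Let $t_0$ be the largest multiple of $b$ that is at most $(j-1)\ell$, and put $g_j=\mathbb E[W_j\mid X,I_{\le t_0}]$. We claim
$$\sum_j\mathbb E(W_j-g_j)^2\le C\kappa L/J.\tag{8}$$

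We use the Efron–Stein inequality [BLM, Theorem 3.1]: if $W$ is a function of independent variables and $W^o$ does not depend on the $o$-th one, then $\operatorname{Var}W\le\sum_o\mathbb E(W-W^o)^2$.

Fix $t_0<o<j\ell$. For $t\ge o$, let $p_t^o$ be the conditional mean of $X$ with the $o$-th observation deleted. It does not depend on $I_o$. Summing over $t\in\mathcal W_j$ with $t\ge o$, define
$$\Gamma_o=\sum_t[Q(p_t^o)-Q_t],\qquad \Delta=\sum_t[F_t(p_t^o)-F_t(p_t)].$$
Efron–Stein, applied given $(X,I_{\le t_0})$, yields $\mathbb E(W_j-g_j)^2\le\ell^{-2}\sum_o\mathbb E\Gamma_o^2$.

By (6), $\mathbb Ee^{-\Delta}\le1$. We also have $\mathbb Ee^{\Delta}\le2$. To see this, use the filtration $\mathcal F'_t$ that contains $I_o$ but omits the value observed at step $o$. Its conditional mean is $p_t^o$, so (6) holds for it with $p_t^o$ in place of $p_t$. For $y\in\{0,1\}$, the vector $p_t^{[y]}=\mathbb E[X\mid\mathcal F'_t,X_{I_o}=y]$ is $\mathcal F'_t$-measurable; set it to $0$ if the condition is impossible. Hence
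$$\mathbb E\exp\sum_t[F_t(p_t^o)-F_t(p_t^{[y]})]\le1 .$$
For $y=X_{I_o}$ the sum equals $\Delta$, so adding the two inequalities gives $\mathbb Ee^\Delta\le2$.

Thus $\Pr[\Delta>L]\le2e^{-L}$. From (4) and $|\Delta|\le\ell$,
$$\mathbb E\Delta^2\le(2+L)\mathbb E\Delta+2\ell^2e^{-L}.$$
Next, $\Delta-\Gamma_o$ is a sum of martingale differences for the filtration $\sigma(X,I_{\le t})$. So (6) gives $\mathbb E(\Delta-\Gamma_o)^2\le3\,\mathbb E\Delta$. Finally, $\mathbb EQ(p_t^o)=\bar Q_{t-1}$. Together these give
$$\mathbb E\Gamma_o^2\le CL\sum_{t\in\mathcal W_j,\ t\ge1}(\bar Q_{t-1}-\bar Q_t)+4\ell^2e^{-L}.$$
There are at most $b$ values of $o$, and $b/\ell^2=1/J$. Summing over $j$ telescopes and proves (8).

**Step 3: sampling noise.** Let $V_t$ be the component's value at time $t$ when $I$ is not shuffled. We claim
$$\sum_{t<N}\mathbb E(V_t-Q_t)^2\le C\kappa hL.\tag{9}$$

Let $\phi_i=\hat f((Y_i^1,\dots,Y_i^k),X_i)\in[0,1]$ and $\hat Q_t=\frac1n\sum_i\phi_i$. Then $V_t$ averages $\phi_i$ over $r_t$ independent uniform indices, so $\mathbb E(V_t-\hat Q_t)^2\le\kappa/r_t$. These bounds sum to at most $\kappa h(1+\ln b)$.

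It remains to bound $\hat Q_t-Q_t=\frac1n\sum_iu_i$, where $u_i=\phi_i-f(p_{t,i},X_i)$. Condition on $\mathcal F_t$ and write $p_i=p_{t,i}$. Then $Y^0:=X,Y^1,\dots,Y^k$ are i.i.d. Coordinates with $p_i\in\{0,1\}$ have $u_i=0$, and we omit them. For the others, expand in the orthonormal basis:
$$u_i=\sum_{A\subseteq\{0,\dots,k\}}\hat u_i(A)\prod_{s\in A}\frac{Y_i^s-p_i}{\sqrt{p_i(1-p_i)}}.$$

The coefficients of $\emptyset$ and $\{0\}$ vanish because $\mathbb E[u_i\mid X_i]=0$. The coefficients of $\{1\},\dots,\{k\}$ are equal by symmetry. Their sum is proportional to the derivative of $p'\mapsto\mathbb Ef(p',X_i)$ at $p'=p_i$, which is zero by (1). So only sets with $|A|\ge2$ occur. Also $\mathbb Eu_i^2\le\mathbb E\phi_i^2\le H(p_i)$.

Let $\rho_{ii'}$ be the conditional correlation of $X_i$ and $X_{i'}$. Then
$$\mathbb E\,u_iu_{i'}=\sum_A\hat u_i(A)\hat u_{i'}(A)\rho_{ii'}^{|A|}\le\rho_{ii'}^2\,\frac{H(p_i)+H(p_{i'})}2.$$
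Since the variables are binary,
$$\mathbb E(p_{t+1,i}-p_i)^2=p_i(1-p_i)\cdot\frac1n\sum_{i'}\rho_{ii'}^2.$$
By (2), $H(p)/(p(1-p))\le2\kappa/(p+\kappa)$. Removing the conditioning, we obtain
$$\mathbb E(\hat Q_t-Q_t)^2\le\frac{2\kappa}n\sum_i\mathbb E\frac{(p_{t+1,i}-p_{t,i})^2}{p_{t,i}+\kappa}.$$
For $y,y'\in(0,2]$ we have
$$\frac{y'-y}{y}-\ln\frac{y'}y=\int_y^{y'}\frac{z-y}{yz}\,dz\ge\frac{(y'-y)^2}{4y}.$$
Apply this to the martingale $p_{t,i}+\kappa$ and telescope. The result is $\sum_t\mathbb E(\hat Q_t-Q_t)^2\le8\kappa\ln(1+1/\kappa)=8\kappa\ln k$, which proves (9).

**Step 4: combining.** Let $\tau_j$ be uniform in $\mathcal W_j$. Shuffling within blocks preserves the law of $(X,I)$ and the value of every $g_{j'}$. Hence $(U_j,g_{j'})$ has the law of $(V_{\tau_j},g_{j'})$. With $\epsilon_j=|V_{\tau_j}-Q_{\tau_j}|$,
$$\begin{aligned}
(V_{\tau_{j+1}}-g_j)_+&\le\epsilon_{j+1}+(Q_{\tau_{j+1}}-W_j)_++|W_j-g_j|,\\
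(g_j-V_{\tau_{j-1}})_+&\le\epsilon_{j-1}+(W_j-Q_{\tau_{j-1}})_++|W_j-g_j|,\\
(V_{\tau_j}-\kappa)_+&\le\epsilon_j+(Q_{\tau_j}-\kappa)_+.
\end{aligned}$$
Bound the second term of each line by convexity and (7). Use $p'=p_s$ with $s<t$ in the first two lines. In the third use $p'=(1,\dots,1)$, for which $Q(p')\le\kappa$. With (8) and (9), the second moments of each left side sum over $j$ to at most
$$C\kappa\bigl(hL/\ell+L^2/\ell+L/J\bigr)\le C\kappa L^2/J.$$
Since $(U_{j+1}-U_{j-1})_+\le(U_{j+1}-g_j)_++(g_j-U_{j-1})_+$, this proves (5). ∎

## 4. From probes to weights

Proposition 6 concerns typical $x$. A simulation must also avoid overweighting atypical $x$, and it must produce samples.

**Proposition 7.** Let $0<\delta\le1/2$ and $0<\xi\le c(\delta/n)^2$. There is a procedure Weight$(x)$ returning $w(x)\ge0$, and a procedure Draw returning a pair $(x,w)$ or failing, with these properties.

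(a) $w(x)=0$ whenever $\mu(x)=0$, and $\sum_x\mathbb Ew(x)^2\le2$.

(b) Draw succeeds with probability $\alpha\ge1-\delta$, and $\alpha\le\sum_x\mathbb Ew(x)\le\alpha+\xi$. For all $x$ and measurable $E$,
$$\Pr[\text{Draw returns $x$ with }w\in E]\le\mathbb E\bigl[w(x)\mathbf 1[w(x)\in E]\bigr].$$

(c) $\sum_x\mathbb E\bigl[w(x)\ln(w(x)/\mu(x))\bigr]\le2\delta$.

The expected cost of Draw, and of Weight$(x)$ for every $x$, is
$$O\bigl(\delta^{-1}(n^{6/5}\log^6(n/\delta)+n\log n\log(1/\xi))\bigr).$$

### The procedure Weight

Let $K$ be the least power of two with $K\ge6n/\xi$. Lemma 5 then gives $\sum_x\bar\mu(x)\le1+\xi$. For a large constant $C_1$, set
$$T=C_1h^6\ln^3(N/\delta)/\delta,\qquad B=\lceil C_1N\ln K/\delta\rceil.$$
At scale $M$, let $m=T/M$ if $M\le T$ and $m=N/M$ otherwise. Let $\theta=m/N\ge1/M$. We usually suppress the index $M$.

**1. Support check.** For $i=1,\dots,n$, sample conditioned on $x_{<i}$ until bit $i$ equals $x_i$.

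**2. Order.** Draw $I\in[n]^N$ uniformly, conditioned on containing every coordinate. This event has probability at least $1-ne^{-N/n}\ge1/2$, so Proposition 6 remains valid with its constant doubled.

**3. Pilot.** For each scale $M<b$, run one probe in each window and let $a_j=\min(U_j,\theta)$. Put $a_j=1/M$ for $j\le0$ and $a_j=0$ for $j>J$. Define
$$D_j=(a_{j-2}-a_{j+2})_+,\qquad D=\sum_{j=1}^JD_j,\qquad \lambda_j=\frac mJ+\frac{mD_j}D,$$
with $0/0=0$. For scales $M\ge b$, set $a_j=0$ and $\lambda_j=m/J$.

**4. First round.** For each scale and each $j\in[J]$, independently run two kinds of trials. Each trial produces a number $d$.

- Run $\mathrm{Poisson}(\lambda_j)$ *main trials*. Each runs a probe $U$ and sets $d=\ell(\min(U,\theta)-a_j)/\lambda_j$.
- Run $\mathrm{Poisson}(\ell)$ *excess trials*. Each starts a probe, chooses a uniform entry $i$ of $R$, and draws the samples one at a time. If one of the first $M$ samples agrees with $x$ at $i$, it stops there with $d=0$. Otherwise it completes the probe and sets $d=(U-\theta)_+/\Phi$. Here $\Phi$ is the fraction of entries of $R$ at which all of the first $M$ samples disagree with $x$.

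Let
$$A=\exp\Bigl(-\ell\sum_M\sum_{j=1}^Ja_{M,j}\Bigr)\prod_{\text{trials}}(1-d).$$

**5. Veto round.** Repeat the trials independently. Each one vetoes with probability $d^2$. Return $0$ if there is a veto, and $A$ otherwise.

**Budget.** If the support check and the excess trials together need more than $B$ samples, stop and return $0$.

The pilot costs $O(bJ)=O(h^6)$. The main trials cost $O(mM)$ per scale in expectation. So the expected cost is $O(T\log T+B)$ for every $x$, as claimed. If $\mu(x)=0$, the support check exhausts the budget and the output is $0$.

### Moments

Assume $\mu(x)>0$. In the analysis, imagine that all steps run to completion.

A main trial has $|d|\le\ell\theta J/m=1$. Every probe satisfies $U\le\Phi+1/(2M)$, so an excess trial has $d\in[0,1]$. Given $R$ and all $2M$ potential samples, an excess trial completes with probability $\Phi$. Its mean is therefore $\mathbb E(U-\theta)_+$.

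Condition on $x$, $I$ and the pilot. Let $v$ be the expected sum of $d^2$ over one round. The Poisson formula $\mathbb E\prod\varphi=\exp\mathbb E\sum(\varphi-1)$ gives
$$\mathbb EA=\bar\mu(x),\qquad \mathbb EA^2=\bar\mu(x)^2e^v,\qquad \Pr[\text{no veto}]=e^{-v}.$$
The support check is independent of the rest. It finishes within $B$ samples with probability at most $\prod_iB\mu(x_i\mid x_{<i})=B^n\mu(x)$. Thus, for every $x$,
$$\mathbb E[w(x)^2\mid I]\le\bar\mu(x)^2,\qquad \mathbb E[w(x)\mid I]\le\bar\mu(x)\min(1,B^n\mu(x)).\tag{10}$$
With Lemma 5, this proves (a).

**Lemma 8.** For $x\sim\mu$, we have $\mathbb Ev\le\delta/2$.

*Proof.* The main trials of one scale contribute $\ell^2\,\mathbb E\sum_j(u_j-a_j)^2/\lambda_j$, where $u_j$ is a fresh probe capped at $\theta$.

*Main trials with $M<b$.* We have $|u_j-a_j|\le D_j+s_j$, where
$$s_j=(u_j-a_{j-2})_++(a_{j+2}-u_j)_++(a_j-a_{j-2})_++(a_{j+2}-a_j)_+.$$
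Capping is monotone and 1-Lipschitz, so Proposition 6 gives $\sum_j\mathbb Es_j^2\le C\mathcal E_M$. Telescoping over $\mathbb Z$ gives
$$D\le4/M+2\sum_j(a_{j+2}-a_j)_+.$$
At most $J$ terms of this sum are nonzero, so $\mathbb ED^2\le C(M^{-2}+J\mathcal E_M)$. Since $\sum_jD_j^2/\lambda_j\le D^2/m$ and $\lambda_j\ge m/J$, the contribution is at most
$$\frac{C\ell^2}m(M^{-2}+J\mathcal E_M)\le\frac{Ch^6\ln^2(NM)}T.$$

*Main trials with $b\le M\le T$.* The contribution is at most
$$\frac{\ell^2J}{m}\sum_j\mathbb EU_j^2\le\frac{2\ell^2}{m}\Bigl(\frac{J^2}{M^2}+J\mathcal E_M\Bigr).$$
Since $J^2=b\le M$, the same bound holds.

*Excess trials with $M\le T$.* Here $\theta\ge2/M$, so $(U-\theta)_+\le2(U-1/M)_+^2/\theta$. As $d^2\le d$, the contribution is at most $2\ell\mathcal E_M/\theta$. Since $\ell N/J=h^6$, the same bound holds again.

*All trials with $M>T$.* Here $d\in[0,1]$, and $\mathbb EU_j\le1/M$ by (2). The contribution is at most $\ell\sum_j\mathbb EU_j\le N/M$.

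Summing over scales gives $\mathbb Ev\le Ch^6\ln^3(NT)/T$, which is at most $\delta/2$ for large $C_1$. ∎

### The procedure Draw and proof of (b)

Draw takes $x\sim\mu$ and runs Weight$(x)$ to completion, with one change. In the first round it doubles all Poisson means and keeps each trial with probability $(1-d)/2$. Discarded trials count toward neither $A$ nor the budget. Draw fails if there is a veto or the budget was exceeded. Otherwise it returns $(x,A)$, where $A>0$ almost surely.

The kept trials form a Poisson process with intensity $1-d$ times the original. Its density with respect to the original process is $e^{\mathbb E\sum d}\prod(1-d)=A/\bar\mu(x)$. Therefore
$$\Pr[\text{Draw returns $x$ with }w\in E]=\mathbb E\Bigl[\frac{\mu(x)}{\bar\mu(x)}\,w(x)\mathbf 1[w(x)\in E]\Bigr].$$
As $\mu\le\bar\mu$, this gives the displayed inequality in (b). With (10) it also gives
$$0\le\sum_x\mathbb Ew(x)-\alpha\le\mathbb E\sum_x(\bar\mu(x)-\mu(x))\le\xi.$$

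For any fixed $S$ and $i$, we have $\mathbb E_{X\sim\mu}[1/\mu(X_i\mid X_S)]\le2$. So in expectation the support check costs at most $2n$, and each excess trial costs at most $4$. Including discarded trials, their total expected cost is at most $2n+12N\log_2K\le\delta B/2$.

This proves the cost bound for Draw. By Markov's inequality, the budget is exceeded with probability at most $\delta/2$. A veto has probability at most $\mathbb Ev\le\delta/2$. Hence $\alpha\ge1-\delta$.

### Proof of (c)

By $\ln y\le y-1$, (10) and (b),
$$\sum_x\mathbb E[w\ln(w/\bar\mu)]\le\sum_x\mathbb E[\bar\mu-w]\le\xi+\delta.$$
Since $\mu\le\bar\mu\le1$, we have $\bar\mu\ln(\bar\mu/\mu)\le(\bar\mu-\mu)(1+\ln(1/\mu))$. Also $\min(1,B^n\mu)(1+\ln(1/\mu))\le1+n\ln B$. So (10) gives
$$\sum_x\mathbb E[w\ln(\bar\mu/\mu)]\le(1+n\ln B)\xi.$$
Finally, $\ln B=O(\ln(1/\xi))$, so $(2+n\ln B)\xi\le Cn\sqrt\xi\le\delta$. This completes the proof of Proposition 7. ∎

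## 5. Proof of Theorem 2

Take $\xi=c(\delta/n)^2$. The inequality $(\sqrt w-\sqrt\mu)^2\le w\ln(w/\mu)-w+\mu$ and Proposition 7 give
$$\sum_x\mathbb E\bigl(\sqrt{w(x)}-\sqrt{\mu(x)}\bigr)^2\le3\delta.\tag{11}$$

**(a)** By (11), the probability that $|\sqrt{w(X)/\mu(X)}-1|>\varepsilon/3$ is at most $27\delta/\varepsilon^2$. Take $\delta=\gamma\varepsilon^2/54$, and stop at $2/\gamma$ times the expected cost bound.

**(b)** Let $X\sim\mu$ and $P=\min(1,\nu(X)/\mu(X))$, so that $d_{\rm TV}(\mu,\nu)=1-\mathbb EP$. For $i\ge1$, run Weight$(X)$ for both distributions with $\delta=2^{-i}$. Let $P_i=\min(1,w_\nu/w_\mu)$, taking $P_i=1$ if $w_\mu=0$. Put $P_0=0$.

For $s>0$ and $y\ge0$, we have $|\min(1,y/s)-\min(1,y)|\le|s-1|$. Hence, at $X$,
$$|P_i-P|\le\frac{2\,|\sqrt{w_\mu}-\sqrt\mu|+2\,|\sqrt{w_\nu}-\sqrt\nu|}{\sqrt\mu}.$$
This also holds when $w_\mu=0$. By (11), $\mathbb E(P_i-P)^2\le C2^{-i}$.

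Let $i^*=\lceil\log_2(C_2/\varepsilon^2)\rceil$. For $1\le i\le i^*$, average $\lceil C_2i^*2^{-i}/\varepsilon^2\rceil$ independent copies of $P_i-P_{i-1}$, using the same $X$ in both terms. The sum of these averages estimates $\mathbb EP$ with variance and squared bias $O(\varepsilon^2/C_2)$. Each level has expected cost $\tilde O(n^{6/5}/\varepsilon^2)$. Choose $C_2$ large, apply Chebyshev's inequality, and stop at ten times the expected cost bound. ∎

## 6. Proof of Theorem 1

Set $\delta=c\varepsilon^2$ and $\xi=c(\delta\eta/(nq))^4$. We use Adar's tree until the mass drops to $\xi$, reusing samples along paths. Below that point we use Proposition 7.

### The tree

Let $m_0=\lceil2n/\delta\rceil$. The empty prefix has mass $\pi=1$ and holds $m_0$ samples from $\mu$. A prefix $u$ is a leaf if $|u|=n$ or $\pi(u)\le\xi$.

A non-leaf splits its samples between its children according to their next bit, and splits its mass in the same proportion. A non-leaf child that receives fewer than $m_0/2$ samples replaces them with $m_0$ fresh conditional samples. The mass at least halves between replacements, so building a path costs $O(m_0\log(1/\xi))$. We build the tree lazily, which does not change its law.

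Write $\mu_u=\mu(\cdot\mid u)$. Given the splits at its ancestors, a non-leaf $u$ holds at least $m_0/2$ independent samples from $\mu_u$. Its empirical split $\hat p$ and true split $p$ therefore satisfy
$$\mathbb E\,\mathrm{KL}(\hat p\|p)\le\frac{\operatorname{Var}\hat p}{p(1-p)}\le\frac2{m_0}.$$
(The divergence is zero if $p\in\{0,1\}$.) The chain rule gives
$$\mathbb E\sum_{\text{leaves }u}\pi(u)\ln\frac{\pi(u)}{\mu(u)}\le\delta.\tag{12}$$

### The secret distribution

Call a leaf *heavy* if $\pi(u)>\xi$, and *light* if $0<\pi(u)\le\xi$. We define a table $\omega$ on $\{0,1\}^n$.

A heavy leaf is a full string, and we set $\omega(u)=\pi(u)$. Below a leaf of mass zero, set $\omega=0$. For $x$ below a light leaf $u$, apply Proposition 7 to $\mu_u$ and set
$$\omega(x)=\pi(u)\,w(x)\,G(x).$$
Here $G(x)$ is the number of calls to Draw up to and including the first success. All these runs are independent given the tree. The variable $G$ is geometric with parameter $\alpha=\alpha_u\ge1-\delta$. So $\mathbb EG^2\le C$ and $\mathbb E[G\ln G]\le\mathbb E[G(G-1)]\le8\delta$.

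By Proposition 7(b), $\zeta_u:=\sum_x\mathbb E[w(x)G(x)]\in[1,1+2\xi]$. Put $\zeta_u=1$ for heavy leaves, and let $Z_0=\sum_x\omega(x)$. Given the tree, Proposition 7(a) yields $\operatorname{Var}Z_0\le C\sum_{u\text{ light}}\pi(u)^2\le C\xi$. Hence
$$\mathbb E|Z_0-1|\le C\sqrt\xi.\tag{13}$$
Let $(\tilde\mu,Z)=(\omega/Z_0,Z_0)$ if $|Z_0-1|\le\eta/(2q)$. Otherwise let $(\tilde\mu,Z)=(\mu,1)$.

To bound the divergence, let $\Psi=\sum_x[\omega\ln(\omega/\mu)-\omega+\mu]\ge0$. For $Z_0>0$,
$$\Psi=Z_0\,\mathrm{KL}(\omega/Z_0\|\mu)+(Z_0\ln Z_0-Z_0+1),$$
so always $\mathrm{KL}(\tilde\mu\|\mu)\le2\Psi$. Since $\mathbb EZ_0\ge1$,
$$\mathbb E\Psi\le\mathbb E\sum_u\pi(u)\zeta_u\ln\frac{\pi(u)}{\mu(u)}+\mathbb E\sum_{u\text{ light}}\pi(u)\sum_x\Bigl(Gw\ln\frac w{\mu_u}+wG\ln G\Bigr).$$
The negative terms of the sum in (12) have total absolute value at most $1$. So the first term above is at most $\delta+2\xi(\delta+1)$. The second is $O(\delta)$ by Proposition 7(b,c). Thus $\mathbb E\,\mathrm{KL}(\tilde\mu\|\mu)\le C\delta\le\varepsilon^2$.

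### The simulator

On a query $x$, build its path. Compute and store $\omega(x)$ if it is not yet stored, and return it.

On a sample request, walk down the tree to a leaf $u\sim\pi$. If $u$ is heavy, return $(u,\pi(u))$. Otherwise:

1. Repeat Draw for $\mu_u$ until it returns some $(x,w)$.
2. Let $G^*=G'+G''-1$, for two independent copies of $G$.
3. If $x$ has no stored value, store $\pi(u)wG^*$. Return $x$ with its stored value.

Each request builds at most one path and makes $O(1)$ expected calls to Weight and Draw. This gives the claimed cost.

### Comparing transcripts

Fix the whole tree and, without loss of generality, a deterministic user. Let $\mathbb P$ be the product law of the table $\omega$.

We have $\Pr[G^*=g]=\alpha g\Pr[G=g]$. With Proposition 7(b), this shows that a sample request proposes a given $x$ below a light leaf, with value in $dz$, with probability at most
$$z\,\mathbb P[\omega(x)\in dz].\tag{14}$$

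Generate a table from $\mathbb P$ in advance and use it for first-time queries. Sample requests overwrite at most $q$ unread entries. Let $\omega'$ be the final table and $Z'$ its sum. A proposed location is independent of the initial table, so its old value has mean at most $2\xi$. The proposed value has mean at most $C\xi$, by Proposition 7(a,b). With (13),
$$\mathbb E|Z'-1|\le C(\sqrt\xi+q\xi).$$

Call a run *good* if $|Z'-1|\le\eta/(2q)$ and no sample request enters a previously visited light leaf. A run fails to be good with probability at most
$$Cq(\sqrt\xi+q\xi)/\eta+q^2\xi\le\eta/2.$$

The transcript is determined by the final table and the sampled strings $x^1,\dots,x^s$, where $s\le q$. On good runs, (14) shows that their joint law is at most $\mathbb P(d\omega')\prod_i\omega'(x^i)$. With the ideal oracle, the same outcome has measure
$$\mathbb P(d\omega')\prod_i\frac{\omega'(x^i)}{Z'}\ \ge\ (1-\eta/2)\,\mathbb P(d\omega')\prod_i\omega'(x^i).$$
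So the transcripts are within total variation distance $\eta$. ∎

## 7. Proof of Theorem 3

Write bits as $\pm1$. Take independent $\mathcal N(0,10^{-4}/n)$ parameters $\vartheta$: one per coordinate in the subcube case, and one per proper prefix in the interval case. Let $\vartheta_i(y)$ be the parameter of coordinate $i$, or of the prefix $y_{<i}$, respectively. Define
$$\mu_\vartheta(y)=\prod_i\frac{e^{y_i\vartheta_i(y)}}{2\cosh\vartheta_i(y)}.$$

Draw $x$ uniformly and independently of $\vartheta$. Let $\mathcal P=\{i<n:x_i\ne x_{i+1}\}$ and $\Delta=20\varepsilon/n$. Obtain $\vartheta'$ by adding $\Delta x_i$ to $\vartheta_i(x)$ for each $i\in\mathcal P$.

The expected KL divergence of the uniform law from $\mu_\vartheta$ is $n\,\mathbb E\ln\cosh\vartheta_1\le10^{-4}/2$. Given $x$, the Gaussian laws of $\vartheta$ and $\vartheta'$ have divergence $O(\varepsilon^2)$. By Pinsker's inequality, for small $\varepsilon$ both $(\vartheta,x)$ and $(\vartheta',x)$ are within distance $0.01$ of the law of $(\vartheta,X)$ with $X\sim\mu_\vartheta$. So an estimator succeeds with probability at least $0.89$ on each.

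With probability at least $0.99$, we have $|\mathcal P|\ge n/3$ and $|\vartheta_i(x)|,|\vartheta'_i(x)|\le1/4$ for all $i$. Call such an instance *regular*. In a regular instance, the branching probabilities along $x$ lie in $[1/3,2/3]$, and
$$\ln\bigl(\mu_{\vartheta'}(x)/\mu_\vartheta(x)\bigr)\ge\tfrac34\Delta|\mathcal P|\ge5\varepsilon.$$
No answer is then correct for both distributions. Hence, for some regular instance, the two runs have total variation distance at least $1/2$. Fix such an instance. By Pinsker's inequality and the chain rule, it suffices to bound the divergence contributed by one sample.

Let $\varphi=\ln(\mu_{\vartheta'}/\mu_\vartheta)$. For a condition $A$, that divergence is $\ln\mathbb E_Ae^\varphi-\mathbb E_A\varphi$, where $\mathbb E_A$ refers to $\mu_\vartheta(\cdot\mid A)$. The function $\varphi$ has one term for each $i\in\mathcal P$, of absolute value at most $2\Delta$.

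**Subcubes.** The terms are independent given $A$. Hoeffding's lemma bounds the divergence by $2n\Delta^2=O(\varepsilon^2/n)$. So $\Omega(n/\varepsilon^2)$ samples are needed.

**Intervals.** Let $\tau(y)$ be the first index where $y$ differs from $x$, with $\tau(x)=n+1$. The $i$-th term of $\varphi$ is constant on $\{\tau>i\}$ and zero on $\{\tau<i\}$.

The case $A=\{x\}$ is trivial. Otherwise let $s=\min_A\tau\le n$. Let $s'$ be the first index after $s$ with $x_{s'}=x_s$, or $n+1$ if there is none. Then $\mathcal P\cap[s,s']\subseteq\{s,s'-1,s'\}$. So on $A$, the function $\varphi$ is a constant plus a function $\psi$ with
$$|\psi|\le2\Delta\bigl(3+(\tau-s')_+\bigr).$$

Suppose $A$ contains a point with $\tau>s'$. Every string with $\tau=s'$ lies lexicographically between that point and any point with $\tau=s$. So $A$ contains all of $\{\tau=s'\}$, whose mass is at least $\mu_\vartheta(x_{<s'})/3$. In either case, $\Pr_A[\tau\ge s'+r]\le3(2/3)^r$ for all $r\ge1$.

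For small $\Delta$, the divergence is therefore at most
$$\mathbb E_A[e^\psi-1-\psi]\le\mathbb E_A[\psi^2e^{|\psi|}]=O(\Delta^2).$$
So $\Omega(n^2/\varepsilon^2)$ samples are needed.

**Simulations.** Query a $(c\varepsilon^2,c\varepsilon,1)$-simulation at $X\sim\mu$. As in (11), $\mathbb E\sum_x(\sqrt{\tilde\mu}-\sqrt\mu)^2\le c\varepsilon^2$. By Markov's inequality, the answer lies in $(1\pm\varepsilon)\mu(X)$ except with probability $O(c)$. Stopping at $100$ times the expected cost gives an estimator with $\gamma\le1/10$. ∎
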